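# Spin glass aging at arbitrarily long times: the link overlap decides on coarsening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the heat-bath dynamics of the Edwards-Anderson spin glass, at any positive temperature and in any dimension. At long times, the aging part of every even local overlap is at most an explicit constant times that of the link overlap. Hence the link correlation stays on its plateau if and only if the dynamics is locally coarsening. In an ordered phase, a positive replicon exponent forces link aging that never disappears, and also a cusp in the equilibrium free energy of link-coupled replicas. The proofs rest on a statics-dynamics dictionary with an explicit error.

---

Spin glasses below their critical temperature do not equilibrate in the laboratory. Their response keeps depending on the waiting time $t_\mathrm w$, and their coherence length stays modest [1]. The question is what this slow evolution leads to.

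In the droplet [2] and trivial-non-trivial (TNT) [3] pictures, a finite window sees one of two pure states, related by spin reversal. Aging should then be a coarsening of domains. Replica symmetry breaking [4] has infinitely many states and predicts two signatures. The replica correlator decays as $r^{-a}$ with $a>0$ (the replicon), and the link overlap ages together with the spin overlap (overlap equivalence [5]).

Belletti *et al.* [6] observed both signatures up to $10^{11}$ Monte Carlo steps, and matched their aging curves to equilibrium ones. Later simulations went further, out of equilibrium [7,8] and in equilibrium [9]. Each signature still needs its own extrapolation. In particular, the slope of the link correlation decreases slowly with $t_\mathrm w$ [7], so it might vanish in the end.

On the rigorous side, Newman and Stein showed that a translation-covariant interface of zero density must be absent, and applied this to equilibrium metastates [10]. At $T=0$ the bonds determine the spins, so a maximal link overlap identifies two states. At $T>0$ one needs to know more, since nearest-neighbor correlations do not in general determine a probability distribution. The main equilibrium tool is covariance under changes of the couplings [11], which a quench does not provide. Results on the dynamical states [12], and their identification with equilibrium ones [13], have therefore relied on added hypotheses.

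Here we show that the quench does tolerate changes of the couplings, and we deduce a nonequilibrium overlap equivalence in the form of an inequality. It holds for the unperturbed nearest-neighbor model, including $\pm J$ couplings. It makes the link test of Ref. [6] an exact criterion and shows that the first signature implies the second.

We take $\beta=1/T\in(0,\infty)$ and
$$\mathcal H=-\sum_e J_e\sigma_e,\qquad \sigma_A=\prod_{x\in A}\sigma_x ,\tag{1}$$
where $e=\{x,y\}$ runs over the bonds of a periodic cubic lattice with $N=L^D$ sites. The couplings are independent, with a common law $\nu$ on $[-1,1]$ that is not a point mass. The spins start independent and unbiased. Each is redrawn at rate one from its conditional Gibbs distribution. An overline averages over couplings, initial spins and noise.

Information spreads at finite speed [14]. That is, $\sigma_x(t)$ is determined by the data in a cube of side $b$ around $x$, except with a probability that vanishes as $b\to\infty$, uniformly in $L$ and $J$. Thus the limit $L\to\infty$ exists, and we take it before any limit in time.

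We treat two kinds of pairs $(\sigma,\tau)$ together:

- *Two times:* $\sigma=\sigma(t_\mathrm w)$ and $\tau=\sigma(t+t_\mathrm w)$, with age $t_*=\min(t,t_\mathrm w)$.
- *Two replicas:* independent runs with the same couplings, both at time $t_*=t_\mathrm w$.

Set $C_A=\overline{\sigma_A\tau_A}$, and $C_\mathrm{link}=C_e$, which is the same for all bonds. For two times, $C_{\{0\}}$ is the usual $C(t,t_\mathrm w)$. For two replicas, $C_{\{0,r\}}$ is $C_4(r,t_\mathrm w)$.

We begin with the dictionary. That free-energy densities equilibrate is an idea of Holley [15], used for spin glasses by Franz, Mézard, Parisi and Peliti [16]. We need a rate that is uniform in the starting configuration. For $t\ge e^{8\beta D}$, put
$$\ell=\Big\lfloor\Big(\frac{\log t}{8\beta D}\Big)^{1/D}\Big\rfloor,\qquad
\eta(t)=\frac{12\beta D}{\ell}+(\log2+2\beta D)\,e^{-\sqrt t}.$$
Let $G$ be the Gibbs measure and $S$ the relative entropy. For every $J$, every initial law and $L\ge2\ell$, the law $\mu$ at any time $\ge t$ obeys
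$$S(\mu|G)\le N\eta(t).\tag{2}$$

To see this, cut the lattice into boxes $B$ of side at most $\ell$ by deleting $n\le2DN/\ell$ bonds. Let $S_B$ be the mean relative entropy of $\mu$ to $G$ inside $B$, conditional on the spins outside. The Gibbs measure of the cut lattice is a product, so relative entropy to it is at most the sum of its conditional versions. Restoring the bonds costs at most $2\beta n$ in the total entropy and $4\beta n$ in the sum. Hence
$$S\le6\beta n+\sum_BS_B .$$

Inside a box, $\beta\mathcal H$ oscillates by at most $4\beta D\ell^D\le\frac12\log t$. The Holley-Stroock comparison with the uniform measure [17] gives $S_B\le\sqrt t\sum_{x\in B}S_{\{x\}}$.

Let $f=d\mu/dG$, and let $G_x$ average over the spin at $x$. By Jensen's inequality,
$$-\dot S=\sum_xG\big[G_x(f\log f)-G_xf\;G_x\log f\big]\ge\sum_xS_{\{x\}} .$$
With $t$ and $\ell$ held fixed, we therefore have $S\le12\beta DN/\ell-\sqrt t\,\dot S$ throughout the evolution. Initially $S\le N(\log2+2\beta D)$, and integration gives (2).

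Now let $\phi$ be a finite vector of bounded local functions of $(J,\sigma,\tau)$, and let $\Phi$ be the sum of its translates. Write $[\cdot]_h$ for the quenched *equilibrium* average with Boltzmann weight
$$\exp\{-\beta\mathcal H(\sigma)-\beta\mathcal H(\tau)+h\cdot\Phi\}.$$

**Theorem 1.** *For either kind of pair, with $t_*\ge e^{8\beta D}$ and $L$ large, there is a vector $h$ such that*
$$\overline\phi=[\phi]_h+h,\qquad |h|\le2\sqrt{\eta(t_*)} .\tag{3}$$

*Proof.* By (2) and the chain rule, the pair has relative entropy at most $2N\eta$ to $G\otimes G$. Let $\psi(h)$ be the disorder average of $N^{-1}\log(G\otimes G)(e^{h\cdot\Phi})$. The variational inequality for entropy gives
$$h\cdot\overline\phi\le\psi(h)+2\eta(t_*).\tag{4}$$
The function $\psi(h)-h\cdot\overline\phi+|h|^2/2$ vanishes at zero and is at least $|h|^2/2-2\eta$. Its minimizer thus has $|h|^2\le4\eta$. Since $\nabla\psi=[\phi]_h$, the stationarity condition is (3). ∎

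The last step is a standard device of convex analysis [18]. Taking for $\phi$ the spin and link overlaps, we see that each late point $(C,C_\mathrm{link})$ lies close to an equilibrium point of two weakly coupled replicas.

Call *limit state* any weak limit of the infinite-volume law of $(J,\sigma,\tau)$ as $t_*\to\infty$. The ratio $t/t_\mathrm w$ is unrestricted. By compactness, every such sequence of times has a convergent subsequence. Limit states have two properties.

First, given $J$, they are Gibbs states of two uncoupled replicas. Indeed, let $\gamma_B$ redraw both replicas independently in a box $B$ from their Gibbs distributions. Apply (3) to $\phi=F-\gamma_BF$, with $F$ local and continuous. The perturbation changes the conditional law in $B$ by $O(|h|)$, uniformly in $L$. So $[\phi]_h=O(|h|)$, and $\overline\phi=0$ in the limit.

Second, let $J'$ be $J$ with one coupling $J_e$ redrawn independently from $\nu$. Then, for every measurable $F\ge0$,
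$$\overline{F(J',\sigma,\tau)}\le e^{8\beta}\,\overline{F(J,\sigma,\tau)} .\tag{5}$$
To prove this, take $F$ local and continuous, and apply (3) to
$$\phi=\int F(J',\sigma,\tau)\,\nu(dJ'_e)-e^{8\beta}F(J,\sigma,\tau).$$
Changing $J_e$ changes the exponent of the Boltzmann weight by at most $4\beta+O(|h|)$. The same bound holds for the logarithm of its normalization. The normalized weight thus changes by a factor of at most $e^{8\beta+O(|h|)}$, so $[\phi]_h\le O(|h|)$. This gives (5) for local continuous $F$. It is then an inequality between two Borel measures, and extends to all measurable $F\ge0$.

This extension matters because pure-state correlations are not local. Let $B_R$ be nested cubes of side $R$ exhausting the lattice. Define $m_A(J,\sigma)$ as the limit of the Gibbs average of $\sigma_A$ in $B_R$ with boundary condition $\sigma$. Almost surely these limits exist and are the correlations of a pure state [19]. Define $\tilde m_A$ from $\tau$ in the same way.

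The Gibbs property gives $C_A=\overline{m_A\tilde m_A}$. Therefore
$$Q_A-C_A=\tfrac12\,\overline{(m_A-\tilde m_A)^2},\qquad Q_A\equiv\tfrac12\,\overline{m_A^2+\tilde m_A^2}.\tag{6}$$

The quantity $Q_A$ is the measured plateau. In a pure state, the heat-bath semigroup sends $\sigma_A$ to its mean in $L^2$ [14, Ch. IV]. By finite speed of propagation, the semigroup applied to $\sigma_A$ is continuous in $(J,\sigma)$. So, along the chosen times,
$$\overline{m_A^2}=\lim_{u\to\infty}\lim_{t_\mathrm w\to\infty}\overline{\sigma_A(t_\mathrm w)\sigma_A(t_\mathrm w+u)},\tag{7}$$
and likewise for $\tau$. Thus (6) is the aging part of $C_A$. We write $q_\mathrm{EA}=Q_{\{0\}}$ and $Q_\mathrm{EA}=Q_e$.

We can now state overlap equivalence. Choose $\delta,p>0$ such that $\nu\{J':|J'-J|\ge\delta\}\ge p$ for every $J$ in the support of $\nu$. This is possible because the support has at least two points. Set
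$$K=\frac{1+2e^{4\beta}/\sqrt p}{\tanh\beta\delta}.$$
For $J=\pm1$ with equal probabilities, take $\delta=2$ and $p=1/2$.

**Theorem 2.** *In any limit state, if $\sigma_A$ is a product of $k$ bond variables, then*
$$0\le Q_A-C_A\le K^{2k}\,(Q_\mathrm{EA}-C_\mathrm{link}).\tag{8}$$
*Moreover, the window overlap $q_R=R^{-D}\sum_{x\in B_R}\sigma_x\tau_x$ obeys*
$$q_\mathrm{EA}^2-\overline{q_R^2}\le K^{2DR}\,(Q_\mathrm{EA}-C_\mathrm{link}).\tag{9}$$

*Proof.* Redraw $J_e$, mark the new correlations by primes, and put $\theta=\tanh\beta(J'_e-J_e)$. In every large box, and hence in the limit,
$$(1+\theta m_e)\,m'_A=m_A+\theta\,m_{A\triangle e},$$
where $\triangle$ is the symmetric difference. Subtract the same equation for $\tilde m$, and write $d_A=m_A-\tilde m_A$:
$$\theta\,d_{A\triangle e}=(1+\theta m_e)\,d'_A+\theta\,\tilde m'_A\,d_e-d_A.\tag{10}$$

Let $\vartheta=\tanh\beta\delta$. Given $(J,\sigma,\tau)$, we have $|\theta|\ge\vartheta$ with probability at least $p$. On that event,
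$$|d_{A\triangle e}|-|d_e|-|d_A|/\vartheta\le2|d'_A|/\vartheta .$$
The left side does not depend on $J'_e$. Its positive part therefore has $L^2$ norm at most $2\|d'_A\|/(\vartheta\sqrt p)$. By (5), $\|d'_A\|\le e^{4\beta}\|d_A\|$. Hence
$$\|d_{A\triangle e}\|\le K\|d_A\|+\|d_e\| .$$
Start from $d_\emptyset=0$ and add the $k$ bonds one at a time. Since $K>2$, we obtain $\|d_A\|\le K^k\|d_e\|$. By (6), this is (8).

For (9), draw two independent configurations from one pure state. Their window overlap has nonnegative variance, which reads
$$\sum_{x,y\in B_R}m_{\{x\}\triangle\{y\}}^2\ge\Big(\sum_{x\in B_R}m_x^2\Big)^2 .$$
By Jensen's inequality, the mean of $Q_{\{x\}\triangle\{y\}}$ over $x,y\in B_R$ is at least $q_\mathrm{EA}^2$. The mean of $C_{\{x\}\triangle\{y\}}$ is $\overline{q_R^2}$. Averaging (8), with $k\le DR$, gives (9). ∎

We turn to coarsening. Call a limit state *coarsening* if the pure states of $\sigma$ and $\tau$ are almost surely equal or reversed. A typical window then sees the same domain, up to sign, in both configurations.

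Let $q$, $q_\sigma$ and $q_\tau$ be the spatial averages of $\sigma_x\tau_x$, $m_x^2$ and $\tilde m_x^2$. They exist by the ergodic theorem. Since $q$ is measurable at infinity, conditioning on the distant spins shows that it is also the spatial average of $m_x\tilde m_x$.

**Theorem 3.** *A limit state is coarsening if and only if $C_\mathrm{link}=Q_\mathrm{EA}$. In that case,*
$$|q|=q_\sigma=q_\tau\quad\text{almost surely}.\tag{11}$$
*Conversely, (11) implies coarsening under either of these conditions:*

*(a) $\tilde m_0\ne0$ almost surely;*

*(b) $q_\tau>0$ almost surely, and the support of $\nu$ has at least three points.*

*Proof.* Coarsening gives $d_e=0$ and (11) at once. If $C_\mathrm{link}=Q_\mathrm{EA}$, then (6) and (8) show that all even correlations of the two pure states agree. Their symmetrizations under reversal thus coincide. The decomposition into pure states is unique [19], so the two states are equal or reversed.

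Now assume (11), with (a) or (b). In both cases $q_\tau>0$, so $s=\operatorname{sign}q$ is well defined. The spatial average of $(m_x-s\tilde m_x)^2$ vanishes. By translation invariance, $m_x=s\tilde m_x$ for all $x$, almost surely. The sign $s$ depends only on the spins, and we absorb it into the odd correlations $\tilde m_A$. By (5), the equalities $d_x=0$ survive the redrawing of any finite set of couplings.

Under (a), Eq. (10) with $A=\{x\}$ and $x\in e$ gives $\theta\tilde m'_xd_e=0$. By (5), $\tilde m'_x\neq0$ almost surely. Also $\theta\ne0$ with positive conditional probability. Hence $d_e=0$.

Under (b), take a finite connected set $P$ of bonds that contains $e$ and reaches a site $z$ with $\tilde m_z\ne0$. There are only countably many choices of $P$, so null sets cause no trouble. Let $Z$ and $M_x$ be the averages of
$$\prod_{f\in P}(1+\theta_f\sigma_f)\qquad\text{and}\qquad\sigma_x\prod_{f\in P}(1+\theta_f\sigma_f)$$
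in the first pure state. Define $\tilde Z$ and $\tilde M_x$ in the second.

Equality of the redrawn magnetizations says that $M_x\tilde Z=\tilde M_xZ$. By continuity, this holds on a grid with three values of each $\theta_f$. Both sides have degree at most two in each variable, so it is a polynomial identity.

For $f=\{x,y\}\in P$, both $M_x\pm M_y$ and $\tilde M_x\pm\tilde M_y$ equal $1\pm\theta_f$ times a polynomial free of $\theta_f$. Also $\tilde M_x\not\equiv0$, since the monomial of a path from $x$ to $z$ has coefficient $\tilde m_z$. For at least one sign, therefore,
$$Z/\tilde Z=(M_x\pm M_y)/(\tilde M_x\pm\tilde M_y),$$
and this ratio does not depend on $\theta_f$. The same holds for every $f\in P$, so $Z/\tilde Z\equiv1$. Comparing coefficients of $\theta_e$ gives $d_e=0$. ∎

Last comes the replicon. Here $q_\mathrm{EA}$ and $Q_\mathrm{EA}$ are the plateaus (7). Should they depend on the subsequence, take the infimum of the first and the supremum of the second. Define
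$$W_R=\limsup_{t_\mathrm w\to\infty}R^{-2D}\!\!\sum_{x,y\in B_R}\!\!C_4(x-y,t_\mathrm w),\qquad
g=\sup_R\frac{q_\mathrm{EA}^2-W_R}{K^{2DR}} .$$
If $C_4(r,t_\mathrm w)\le\mathrm{const}\times|r|^{-a}$ at long times, with $a>0$, then $W_R\to0$. So $g>0$ whenever $q_\mathrm{EA}>0$.

Let $\psi_\mathrm{link}$ be the thermodynamic limit of $\psi$ for $\Phi=D^{-1}\sum_e\sigma_e\tau_e$. Up to a factor $-T$, it is the change in equilibrium free-energy density when two replicas are coupled through their links [20].

**Theorem 4.** *The link correlation falls below its plateau by at least $g$:*
$$\limsup_{t_\mathrm w\to\infty}\,\limsup_{t\to\infty}C_\mathrm{link}(t,t_\mathrm w)\le\limsup_{t_\mathrm w\to\infty}C_4(1,t_\mathrm w)\le Q_\mathrm{EA}-g.\tag{12}$$
*In equilibrium,*
$$\psi_\mathrm{link}'(0^+)-\psi_\mathrm{link}'(0^-)\ge g.\tag{13}$$
*If $\psi_\mathrm{link}$ is differentiable at zero, every limit state is coarsening.*

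*Proof.* The second inequality in (12) is (9) for two replicas, along times that realize the upper limit.

For the first, fix $t_\mathrm w$. Let $\omega$ collect the initial spins and the noise up to $t_\mathrm w$. Given $J$ and $\omega$, the configuration $\tau$ has evolved for a time $t$ from a fixed start. By (2), the mutual information obeys $I(\omega;\tau|J)\le N\eta(t)$.

The restrictions $\omega_B$ to disjoint cubes of side $b$ are independent, so their informations add up to at most this total. Translation invariance gives
$$I(\omega_B;\tau|J)\le(2b)^D\eta(t).$$
The variable $\sigma_e(t_\mathrm w)$ equals a $\pm1$-valued function of $(J,\omega_B)$, except with a probability $\epsilon_b$ that vanishes as $b\to\infty$. Pinsker's inequality then bounds the mean covariance of $\sigma_e$ and $\tau_e$ at fixed $J$. Applying Cauchy-Schwarz to the product of their means, we get
$$C_\mathrm{link}(t,t_\mathrm w)\le\sqrt{C_4(1,t_\mathrm w)\,C_4(1,t+t_\mathrm w)}+\sqrt{2(2b)^D\eta(t)}+4\epsilon_b .$$
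Send $t$, then $b$, then $t_\mathrm w$ to infinity. This proves (12).

By (4), every limit state has $hC_\mathrm{link}\le\psi_\mathrm{link}(h)$ for all $h$. Applying (4) to the times in (7) gives the same inequality for every plateau value. All these numbers therefore lie between $\psi'_\mathrm{link}(0^-)$ and $\psi'_\mathrm{link}(0^+)$. With (12), this gives (13). If the two derivatives agree, then $C_\mathrm{link}=Q_\mathrm{EA}$ and Theorem 3 applies. ∎

In summary, the link overlap controls every even local overlap of the aging spin glass, and its aging is an exact test of coarsening. Extrapolating to a positive replicon exponent in an ordered phase commits one to persistent link aging and to a cusp in the equilibrium free energy. Conversely, a trivial equilibrium link overlap, in the sense of no cusp, implies coarsening. This is the behavior that Ref. [6] expected for TNT by analogy.

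We have not proved that $q_\mathrm{EA}>0$ or $a>0$ in $D=3$; those remain numerical findings. Nor have we shown that $C_\mathrm{link}$ is a one-to-one function of $C^2$. For $\pm J$ couplings, the last converse in Theorem 3 needs condition (a). Theorems 1–3 cover fixed $t/t_\mathrm w$, whereas (12) takes $t\to\infty$ first. The constant $K$ is large, so the bounds decide whether link aging vanishes but do not estimate its size.

---

[1] Y. G. Joh *et al.*, Phys. Rev. Lett. **82**, 438 (1999).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[3] F. Krzakala and O. C. Martin, Phys. Rev. Lett. **85**, 3013 (2000); M. Palassini and A. P. Young, *ibid.* **85**, 3017 (2000).

[4] E. Marinari *et al.*, J. Stat. Phys. **98**, 973 (2000).

[5] G. Parisi and F. Ricci-Tersenghi, J. Phys. A **33**, 113 (2000).

[6] F. Belletti *et al.*, Phys. Rev. Lett. **101**, 157201 (2008), arXiv:0804.1471.

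[7] F. Belletti *et al.*, arXiv:0811.2864; D. Yllanes, arXiv:1111.0266, Sec. 11.2.

[8] M. Baity-Jesi *et al.*, Phys. Rev. Lett. **120**, 267203 (2018).

[9] C. Chilin *et al.*, arXiv:2606.07197.

[10] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **87**, 077201 (2001); arXiv:2306.07132.

[11] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); C. M. Newman, N. Read and D. L. Stein, arXiv:2204.10345.

[12] C. M. Newman and D. L. Stein, arXiv:cond-mat/9809375; S. Jensen, N. Read and A. P. Young, arXiv:2106.13191.

[13] N. Read, arXiv:2406.13071.

[14] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[15] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[16] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); J. Stat. Phys. **97**, 459 (1999).

[17] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987). We use the following form. If the density of $\pi$ relative to a product measure lies in $[c_1,c_2]$, then $\mathrm{Ent}_\pi f\le(c_2/c_1)\sum_x\pi(\mathrm{Ent}_{\pi_x}f)$. It follows from the product case and the formula $\mathrm{Ent}_\pi f=\inf_{c>0}\pi(f\log(f/c)-f+c)$.

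[18] A. Brøndsted and R. T. Rockafellar, Proc. Amer. Math. Soc. **16**, 605 (1965); R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979).

[19] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Ch. 7.

[20] Coupled replicas as a probe of the spin glass phase go back to S. Caracciolo, G. Parisi, S. Patarnello and N. Sourlas, Europhys. Lett. **11**, 783 (1990).
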